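\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmax}{\mathbb{R}_{\max}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sr}{\mathbb{S}}
\newcommand{\Cuts}{\widehat{\mathbb{S}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title{Tropical Fourier-Motzkin Elimination via Dedekind Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical polyhedra, strict inequalities, Fourier-Motzkin
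elimination, Dedekind cuts, zones, mean payoff games}

\begin{document}

\begin{abstract}
We give a short proof of the Fourier-Motzkin theorem of Allamigeon,
Fahrenberg, Gaubert, Katz and Legay for systems of strict and non-strict
tropical inequalities. Their germs are the Dedekind cuts of the max-plus
semiring, and the definition of the product of two cuts already supplies a
value for the eliminated variable. One argument then proves both the
semiring version and the mixed version of the theorem, with no perturbation
step. As a complement, we give direct proofs of the two other theorems of
their paper: the characterization of polyhedra with mixed constraints by
zones, and the equivalence with mean payoff games. In the latter we also
allow the coefficient $+\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Tropical polyhedra}
Let $\Rmax:=\R\cup\{-\infty\}$, with sum $x\oplus y:=\max(x,y)$ and product
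$xy:=x+y$. A subset of $\Rmax^n$ is \emph{tropically convex} if, together
with $x$ and $y$, it contains $\lambda x\oplus\mu y$ for all
$\lambda,\mu\in\Rmax$ such that $\lambda\oplus\mu=0$. The basic examples are
the solution sets of finite systems of inequalities
\begin{equation}\label{eq:mixed}
a_0\oplus a_1x_1\oplus\dots\oplus a_nx_n\leq
b_0\oplus b_1x_1\oplus\dots\oplus b_nx_n \enspace .
\end{equation}
With coefficients in $\Rmax$, these sets are closed. In order to analyze
timed automata, Allamigeon, Fahrenberg, Gaubert, Katz and
Legay~\cite{AFGKL} let the $b_j$ range over a larger semiring $\G$ of
\emph{germs}. It contains $+\infty$ and, for each real $\alpha$, an element
$\alpha^-$ such that $t\leq\alpha^-$ means $t<\alpha$ for $t\in\Rmax$. The
$a_j$ and the variables stay in $\Rmax$. Inequality~\eqref{eq:mixed} is then
called \emph{mixed}, and finitely many mixed inequalities define a
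\emph{tropical polyhedron with mixed constraints}.

\subsection*{Motivation}
The main theorem of~\cite{AFGKL} describes the coordinate projection of such
a polyhedron by an explicit list of mixed inequalities. It is proved there in
two stages (we use the numbering of the arXiv version). Theorem~10 eliminates
a variable over a totally ordered idempotent semiring. Applied to $\G$, it
gives a value of that variable which may be a germ, and so is not admissible.
Theorem~11 then moves this value into $\Rmax$. It treats $+\infty$ and
$\alpha^-$ separately, sorts the inequalities according to their dominant
terms, and computes a perturbation that preserves all of them. Our purpose is
to dispense with the second stage.

\subsection*{Contributions}
In Section~\ref{sec:cuts} we regard a germ as the set of the elements of
$\Rmax$ below it. The product of germs becomes the Minkowski sum of
intervals. Hence an inequality $u\leq bw$, with $u\in\Rmax$, says \emph{by
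definition} that $u\leq b\lambda$ for some $\lambda\in\Rmax$ below $w$. Each
row of a system thus provides its own admissible value, and the largest of
these values serves for all rows. This is the whole proof of
Theorem~\ref{th:fm}, which contains Theorems~10 and~11 of~\cite{AFGKL} with
the same output inequalities. It makes no distinction between strict,
non-strict and infinite coefficients, and it uses no outside result.

The rest of the paper gives direct proofs of the two remaining theorems
of~\cite{AFGKL}. Theorem~\ref{th:zones} is the characterization by
zones~\cite[Theorem~13]{AFGKL}. The original proof builds a convex hull,
eliminating $2n+2$ variables for each additional zone; we read the
coefficients off the zones as cuts. Theorem~\ref{th:games} is the equivalence
with mean payoff games~\cite[Theorem~25]{AFGKL}. Like the original, it rests
on the non-strict case~\cite{AGG}. However, one substitution of coefficients
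replaces the study of a parametric game, and the hypothesis that no
coefficient equals $+\infty$ is no longer needed. We do not revisit the
results of~\cite{AFGKL} on hemispaces, on the cost of repeated elimination,
or on timed automata.

\subsection*{Related work}
The elimination formulas, and the idea of substituting for a variable the
least of its upper bounds, come from~\cite{AFGKL}. Comparing nested
half-lines is the principle of classical Fourier-Motzkin elimination.
Tropical elimination with signs is studied in~\cite{LV,AAGS}; Loho and
V\'egh~\cite{LV} treat strict and non-strict systems by separate arguments.

The completion of an ordered structure by its lower sets is classical, and
the arithmetic of strict and non-strict bounds is familiar from
difference-bound matrices~\cite{Dill}. The intervals $[-\infty,\alpha]$ and
$[-\infty,\alpha[$ parametrize tropical hemispaces in~\cite{KNS}, and they
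are translated into germs in the proof of~\cite[Proposition~16]{AFGKL}. What
we add is the use of this dictionary to prove the elimination theorem itself.

For zones we use the standard sector criterion for membership in a tropically
convex set~\cite{DS,Joswig,BSS}, whose short proof is included. Bodirsky and
Mamino~\cite{BM} obtain a related normal form for max-closed semilinear sets,
with more general inequalities; they reach the non-closed case through
Laurent series. Replacing strict difference constraints by a fixed small
margin, as we do in Section~\ref{sec:games}, is folklore in difference logic
and is close to the region construction of~\cite{AD}. Finally, recent
preprints give polynomial-time algorithms for mean payoff games,
see~\cite{Comin} and the references there. We do not rely on them.

\section{Mixed constraints and cuts}\label{sec:cuts}

Throughout, $\Sr$ is a \emph{totally ordered idempotent semiring}, with zero
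$\zero$ and unit $\one$. This means that $a\oplus a=a$ for all $a$, and that
$\Sr$ carries a total order, with least element $\zero$, for which sum and
product are non-decreasing in each argument. The product need not be
commutative. The sum is the maximum, since $a\leq b$ gives
$b=\zero\oplus b\leq a\oplus b\leq b\oplus b=b$.

A \emph{cut} is a non-empty subset $b$ of $\Sr$ such that $s\leq t\in b$
implies $s\in b$. The set $\Cuts$ of cuts is totally ordered by inclusion,
and its greatest element is $\top:=\Sr$. Put
\[
b\oplus w:=b\cup w\enspace,\qquad
bw:=\{u\in\Sr\mid u\leq s\lambda\text{ for some }s\in b,\ \lambda\in w\}
\enspace .
\]
This product distributes over unions. It is associative, because either
bracketing of three cuts gives the elements lying below a product of three
of their members. The map $t\mapsto\{s\mid s\leq t\}$ is injective and
preserves order, sum and product, and the images of $\zero$ and $\one$ are a
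zero and a unit for $\Cuts$. So $\Cuts$ is a totally ordered idempotent
semiring containing $\Sr$, in which $u\leq b$ means $u\in b$ when $u\in\Sr$.
In this notation, the definition of the product reads as follows: for
$u\in\Sr$ and $b,w\in\Cuts$,
\begin{equation}\label{eq:product}
u\leq bw\iff u\leq b\lambda\ \text{ for some }\lambda\in\Sr
\text{ with }\lambda\leq w\enspace .
\end{equation}

The cuts of $\Rmax$ are
\[
-\infty=\{-\infty\},\qquad
\alpha^-:=[-\infty,\alpha[\,,\qquad
\alpha=[-\infty,\alpha],\qquad
+\infty:=\Rmax\qquad(\alpha\in\R),
\]
and their product is the Minkowski sum. Thus $\alpha^-$ lies immediately
below $\alpha$, we have $\alpha^-\beta=\alpha^-\beta^-=(\alpha+\beta)^-$, the
element $-\infty$ absorbs every factor, and $+\infty$ absorbs every factor
other than $-\infty$. These are the rules defining the semiring of germs
in~\cite[Section~2]{AFGKL}. Hence \emph{$\G$ is the semiring of cuts of
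$\Rmax$}. The real number $\alpha$ is called the \emph{modulus} of $\alpha$
and of $\alpha^-$.

\section{Fourier-Motzkin elimination with cuts}\label{sec:fm}

\subsection{The elimination step}

A small system shows how the proof goes.

\begin{example}
Let us eliminate $\lambda$ from
\[
0\leq 0^-\lambda\enspace,\qquad x_1\leq 1\oplus\lambda\enspace,\qquad
\lambda\leq 0^-x_2\enspace .
\]
Substituting the bound $w=0^-x_2$ for $\lambda$ gives $0\leq 0^-x_2$ and
$x_1\leq 1\oplus 0^-x_2$. Both hold at $x=(2,3)$, where $w=[-\infty,3[$ has
no greatest element. The first row is satisfied by $1\in w$, the second by
$2\in w$, and the larger of these two values solves the system.
\end{example}

We write $[p]:=\{1,\dots,p\}$.

\begin{theorem}[Fourier-Motzkin elimination]\label{th:fm}
Let $A\in\Sr^{p\times n}$, $c\in\Sr^p$, $B\in\Cuts^{p\times n}$,
$d\in\Cuts^p$, and $\PP:=\{x\in\Sr^n\mid Ax\oplus c\leq Bx\oplus d\}$.
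Suppose that for every $i\in[p]$:
\begin{enumerate}[\upshape(i)]
\item if $A_{in}\neq\zero$, there is $A_{in}^{-1}\in\Sr$ with
$A_{in}^{-1}A_{in}=\one$ and $A_{in}A_{in}^{-1}\leq\one$;
\item if $B_{in}\neq\zero$, each $\alpha\in\Sr$ satisfies
$\alpha\leq B_{in}\beta$ for some $\beta\in\Sr$;
\item $A_{in}=\zero$ or $B_{in}=\zero$.
\end{enumerate}
Then a vector $x\in\Sr^{n-1}$ extends to a point $(x,\lambda)$ of $\PP$ if,
and only if, it satisfies
\begin{equation}\label{eq:fm1}
\bigoplus_{j<n}A_{ij}x_j\oplus c_i\leq\bigoplus_{j<n}B_{ij}x_j\oplus d_i
\end{equation}
whenever $B_{in}=\zero$, and
\begin{equation}\label{eq:fm2}
\bigoplus_{j<n}A_{ij}x_j\oplus c_i\leq
\bigoplus_{j<n}\bigl(B_{ij}\oplus B_{in}A_{kn}^{-1}B_{kj}\bigr)x_j
\oplus d_i\oplus B_{in}A_{kn}^{-1}d_k
\end{equation}
whenever $B_{in}\neq\zero$ and $A_{kn}\neq\zero$.
\end{theorem}

\begin{proof}
Fix $x$, and write row $i$ as
$u_i\oplus a_i\lambda\leq v_i\oplus b_i\lambda$, where $a_i:=A_{in}$,
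$b_i:=B_{in}$, and $u_i\in\Sr$ and $v_i\in\Cuts$ are the two sides
of~\eqref{eq:fm1}. Let $w$ be the least of the cuts $a_k^{-1}v_k$ with
$a_k\neq\zero$, or $\top$ if there is none. By~(iii) and~(i), the conditions
$a_i\lambda\leq v_i\oplus b_i\lambda$ together amount to $\lambda\leq w$. So,
for $\lambda\in\Sr$,
\[
(x,\lambda)\in\PP\iff\lambda\leq w\ \text{ and }\
u_i\leq v_i\oplus b_i\lambda\ \text{ for all }i\enspace .
\]
Such a $\lambda$ exists if, and only if,
\begin{equation}\label{eq:substituted}
u_i\leq v_i\oplus b_iw\quad\text{for all }i\enspace .
\end{equation}
Indeed, \eqref{eq:substituted} is necessary by monotonicity. If it holds,
then~\eqref{eq:product} gives for each $i$ an element $\lambda_i\leq w$ of
$\Sr$ with $u_i\leq v_i\oplus b_i\lambda_i$ (take $\zero$ if $u_i\leq v_i$),
and $\lambda:=\bigoplus_i\lambda_i$ serves for all $i$.

When $b_i=\zero$, row $i$ of~\eqref{eq:substituted} is~\eqref{eq:fm1}. When
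$b_i\neq\zero$, it says that $u_i\leq v_i\oplus b_ia_k^{-1}v_k$ for all $k$
with $a_k\neq\zero$, which is~\eqref{eq:fm2}. This remains true if there is
no such $k$, because $u_i\leq b_i\top$ by~(ii).
\end{proof}

When $B$ and $d$ have their entries in $\Sr$, this
is~\cite[Theorem~10]{AFGKL}. When $\Sr=\Rmax$, it
is~\cite[Theorem~11]{AFGKL}:

\begin{corollary}[Elimination for mixed inequalities]\label{cor:mixed}
If a system of mixed inequalities satisfies~{\upshape(iii)}, the projection
on $\Rmax^{n-1}$ of its solution set is defined by the mixed
inequalities~\eqref{eq:fm1} and~\eqref{eq:fm2}. Condition~{\upshape(iii)} can
always be enforced by deleting one term in each row. In particular, tropical
polyhedra with mixed constraints are stable under projection.
\end{corollary}

\begin{proof}
Conditions~(i) and~(ii) hold in $\Rmax$, because real numbers are tropically
invertible and every non-zero cut contains one. For~(iii) we cancel terms as
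in~\cite[Lemma~5]{AFGKL}. If $A_{in}\leq B_{in}$, the term $A_{in}x_n$ never
exceeds the right-hand side, and can be deleted. Otherwise $B_{in}x_n$ is
either $-\infty$ or strictly less than $A_{in}x_n$, and can be deleted.
\end{proof}

\begin{remark}
Condition~(i) holds for every invertible element. In~\cite{AFGKL} the
coefficient $a=A_{in}$ is called ``(left-)invertible'', and
$aa^{-1}\leq\one$ is used tacitly, to pass from $\lambda\leq a^{-1}v$ to
$a\lambda\leq v$. Making it explicit loses nothing, since the conclusion of
the theorem forces it. Indeed, eliminating $\lambda$ from
$a^{-1}\leq\lambda$, $a\lambda\leq\one$ produces only true inequalities, and
any solution gives $aa^{-1}\leq a\lambda\leq\one$.
\end{remark}

\subsection{Polyhedra with mixed constraints as unions of zones}

From now on $\Sr=\Rmax$. We give each $x\in\Rmax^n$ an additional coordinate
$x_0=0$, so that~\eqref{eq:mixed} becomes
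$\bigoplus_{j=0}^n a_jx_j\leq\bigoplus_{j=0}^n b_jx_j$. A \emph{zone} is a
subset of $\Rmax^n$ defined by finitely many constraints $ax_i\leq bx_j$ or
$ax_i<bx_j$, with $a,b\in\Rmax$ and $0\leq i,j\leq n$. These are the same
sets as in~\cite[Section~3.2]{AFGKL}.

\begin{theorem}\label{th:zones}
The tropical polyhedra with mixed constraints are exactly the finite unions
of zones that are tropically convex.
\end{theorem}

\begin{proof}
Both sides of a mixed inequality are linear in $(x_0,\dots,x_n)$, so its
solution set is tropically convex. The inequality says that for each $i$,
either $a_ix_i\leq-\infty$, or there is a $j$ for which
\[
a_ix_i\leq b_jx_j\ \ (\text{if }b_j\in\Rmax),\qquad
a_ix_i<\beta x_j\ \ (\text{if }b_j=\beta^-),\qquad
-\infty<x_j\ \ (\text{if }b_j=+\infty).
\]
Distributing ``and'' over ``or'' turns a polyhedron with mixed constraints
into a finite union of zones.

Conversely, let $\PP=\ZZ_1\cup\dots\cup\ZZ_m$ be a tropically convex union of
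zones, and put
$\CC_l:=\{\lambda z\mid\lambda\in\R,\ z\in\ZZ_l\}\subset\Rmax^{n+1}$. This
set consists of the vectors $y$ that have $y_0\in\R$ and satisfy the
constraints of $\ZZ_l$. It is closed under entrywise minimum: if $y$ and $z$
satisfy $ax_i\leq bx_j$ and, say, $y_j\leq z_j$, then
$a\min(y_i,z_i)\leq ay_i\leq by_j$, and likewise for $<$.

A point $x$ lies in $\PP$ if, and only if, for each $k\in\{0,\dots,n\}$ with
$x_k\neq-\infty$ there is an $l$ such that
\begin{equation}\label{eq:sector}
y_k=x_k\ \text{ and }\ y\leq x\quad\text{for some }y\in\CC_l\enspace .
\end{equation}
If $x\in\PP$, take $y=x$. In the other direction, choose one $y$ for each
$k$. Their tropical sum is $x$, each is a multiple $y_0z$ of a point
$z\in\PP$, and the largest factor $y_0$ is $x_0=0$. So $x\in\PP$ by
convexity.

Since $\CC_l$ is closed under minimum and under real scaling, the inequality
$y\leq x$ in~\eqref{eq:sector} can be tested one coordinate at a time. That
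is, \eqref{eq:sector} holds exactly when, for all $j$,
\[
x_j-x_k\in U_{klj}:=\{t\in\Rmax\mid y_k=0\text{ and }y_j\leq t
\text{ for some }y\in\CC_l\}\enspace .
\]
The set $U_{klj}$ is upward closed, so only the indices in
$J_{kl}:=\{j\mid-\infty\notin U_{klj}\}$ impose a condition. For such an
index, $\beta_{klj}:=\{-\infty\}\cup\{-t\mid t\in U_{klj}\}$ is a cut, and
the condition reads $x_k\leq\beta_{klj}x_j$. The latter holds trivially when
$x_k=-\infty$. Therefore
\[
x\in\PP\iff\forall k\ \exists l\ \forall j\in J_{kl}:\
x_k\leq\beta_{klj}x_j\enspace .
\]
Distributing ``or'' over ``and'', we find that $\PP$ is defined by the mixed
inequalities $x_k\leq\bigoplus_{l=1}^m\beta_{klj_l}x_{j_l}$, for
$0\leq k\leq n$ and $(j_1,\dots,j_m)\in J_{k1}\times\dots\times J_{km}$.
\end{proof}

\section{Redundant inequalities and mean payoff games}\label{sec:games}

In this section the moduli are rational numbers written in binary.
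Multiplying all moduli and variables by a common denominator, in the usual
sense, we may take the moduli to be integers.

\subsection{Reduction to non-strict inequalities}

We use the classical fact that a finite system of constraints
$y_i\leq y_j+\omega$, viewed as arcs $j\to i$ of weight $\omega$, has a real
solution if no elementary circuit has negative
weight~\cite[Theorem~8.2]{Schrijver}. One solution takes for $y_i$ the least
weight of a path ending at $i$.

\begin{proposition}\label{prop:closed}
Let $\PP\subset\Rmax^n$ be defined by mixed inequalities whose moduli are
integers in $[-W,W]$. Define $\PP^*$ by replacing each right-hand coefficient
$b$ by $b^*$, where
\[
(\beta^-)^*:=\beta-\tfrac1{n+1}\enspace,\qquad
(+\infty)^*:=(n+1)\cdot(2W+1)\enspace,\qquad
b^*:=b\ \text{ for }b\in\Rmax\enspace,
\]
the arithmetic being the usual one. Then $\PP$ is empty if, and only if,
$\PP^*$ is empty.
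\end{proposition}

\begin{proof}
Since $b^*\leq b$, we have $\PP^*\subset\PP$. Now let $x\in\PP$ and
$V:=\{i\mid x_i\neq-\infty\}$, so that $0\in V$. In each row, and for each
finite left-hand term $ax_i$, choose a right-hand term $bx_j\geq ax_i$, and
draw an arc $j\to i$ of weight $b^*-a$. This defines a digraph on $V$ whose
weights are at least $-2W-1$.

Consider an elementary circuit; it has at most $n+1$ arcs. If one of them has
$b=+\infty$, the weight of the circuit is at least
$(+\infty)^*-W-n\cdot(2W+1)>0$. Otherwise, let $\beta$ denote the modulus of
$b$, and add up the inequalities $a+x_i\leq\beta+x_j$ along the circuit. The
integer $\sum(\beta-a)$ is then non-negative, and it is at least $1$ if some
arc has $b=\beta^-$. Each such arc lowers the weight by only $1/(n+1)$, so
the weight is again non-negative.

Hence some $y\in\R^V$ satisfies $a+y_i\leq b^*+y_j$ on all arcs. Translated
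so that $y_0=0$, and extended by $-\infty$ outside $V$, it belongs to
$\PP^*$.
\end{proof}

\subsection{The equivalence with games}

A \emph{mean payoff game} is played on a finite digraph with integer weights
and no sink, each node belonging to Max or to Min. The owner of the current
node picks the next arc. Max seeks to maximize the long-run average weight,
and Min to minimize it. A node is \emph{winning} if the game starting there
has a non-negative value. We use two published results, both of which also
underlie the proof in~\cite{AFGKL}.
\begin{enumerate}[(a)]
\item The value exists, and it is the mean weight of an elementary
circuit~\cite{EM}.
\item Deciding whether a system of inequalities~\eqref{eq:mixed} with
coefficients in $\mathbb{Z}\cup\{-\infty\}$ has a solution in $\Rmax^n$ is
polynomial-time Karp equivalent to deciding whether a given node of a mean
payoff game is winning~\cite[Theorems~3.2 and~3.5]{AGG}.
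\end{enumerate}
In~\cite{AGG,AFGKL} the players alternate. This can be arranged by inserting
nodes and arcs of weight zero, which does not change the sign of the value.

\begin{theorem}\label{th:games}
The following problems are equivalent under polynomial-time Karp reductions,
whether or not the coefficient $+\infty$ is allowed:
\begin{enumerate}[\upshape(1)]
\item Does a given system of mixed inequalities imply a given mixed
inequality?
\item Is the solution set of a given system of mixed inequalities empty?
\item Is a given node of a mean payoff game winning?
\end{enumerate}
\end{theorem}

\begin{proof}
Problem~(3) is equivalent to its complement. Indeed, by~(a), a negative value
in a game with $N$ nodes is at most $-1/N$. So a node is not winning exactly
when it becomes winning after the players are exchanged and each weight
$\omega$ is replaced by $-N\cdot\omega-1$. The equivalence of~(2) and~(3) now
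follows from Proposition~\ref{prop:closed} and~(b), after clearing
denominators. Problem~(2) is the case of~(1) in which the implied inequality
is $0\leq-\infty$.

To reduce~(1) to~(2), we negate the implied inequality as
in~\cite[Proposition~19]{AFGKL}. Write it as
$u(x)\leq\bigoplus_{j=0}^nb_jx_j$. It fails exactly when $b_jx_j<u(x)$ for
all $j$. This forces $u(x)$ to be real, that is, $0\leq(+\infty)u(x)$. When
$u(x)$ is real, $b_jx_j<u(x)$ is equivalent to
\[
b_jx_j\leq0^-u(x)\ \ (\text{if }b_j\in\Rmax),\qquad
\beta x_j\leq u(x)\ \ (\text{if }b_j=\beta^-),\qquad
x_j\leq-\infty\ \ (\text{if }b_j=+\infty).
\]
Thus the implication holds if, and only if, the system has no solution once
these $n+2$ mixed inequalities are added to it.

Finally, the reductions from~(3) to~(2) and from~(2) to~(1) create no
coefficient $+\infty$, so the equivalences persist when this coefficient is
forbidden.
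\end{proof}

\begin{thebibliography}{AFGKL14}

\bibitem[AAGS23]{AAGS}
M.~Akian, X.~Allamigeon, S.~Gaubert, and S.~Sergeev.
Signed tropicalization of polar cones.
arXiv:2305.05637, 2023.

\bibitem[AD94]{AD}
R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoret. Comput. Sci.}, 126(2):183--235, 1994.

\bibitem[AFGKL14]{AFGKL}
X.~Allamigeon, U.~Fahrenberg, S.~Gaubert, R.~D. Katz, and A.~Legay.
Tropical Fourier-Motzkin elimination, with an application to real-time
verification.
\emph{Internat. J. Algebra Comput.}, 24(5):569--607, 2014. arXiv:1308.2122.

\bibitem[AGG12]{AGG}
M.~Akian, S.~Gaubert, and A.~Guterman.
Tropical polyhedra are equivalent to mean payoff games.
\emph{Internat. J. Algebra Comput.}, 22(1):1250001, 2012. arXiv:0912.2462.

\bibitem[BM18]{BM}
M.~Bodirsky and M.~Mamino.
Tropically convex constraint satisfaction.
\emph{Theory Comput. Syst.}, 62:481--509, 2018. arXiv:1506.04184.

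\bibitem[BSS07]{BSS}
P.~Butkovi\v{c}, H.~Schneider, and S.~Sergeev.
Generators, extremals and bases of max cones.
\emph{Linear Algebra Appl.}, 421:394--406, 2007.

\bibitem[Com26]{Comin}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
arXiv:2612.09645, 2026.

\bibitem[Dil90]{Dill}
D.~L. Dill.
Timing assumptions and verification of finite-state concurrent systems.
In \emph{Automatic Verification Methods for Finite State Systems},
LNCS 407, pages 197--212. Springer, 1990.

\bibitem[DS04]{DS}
M.~Develin and B.~Sturmfels.
Tropical convexity.
\emph{Doc. Math.}, 9:1--27, 2004.

\bibitem[EM79]{EM}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
\emph{Internat. J. Game Theory}, 8(2):109--113, 1979.

\bibitem[Jos05]{Joswig}
M.~Joswig.
Tropical halfspaces.
In \emph{Combinatorial and Computational Geometry}, MSRI Publ. 52,
pages 409--431. Cambridge Univ. Press, 2005.

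\bibitem[KNS14]{KNS}
R.~D. Katz, V.~Nitica, and S.~Sergeev.
Characterization of tropical hemispaces by $(P,R)$-decompositions.
\emph{Linear Algebra Appl.}, 440:131--163, 2014.

\bibitem[LV19]{LV}
G.~Loho and L.~A. V\'egh.
Signed tropical convexity.
arXiv:1906.06686, 2019.

\bibitem[Sch03]{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
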